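\documentclass[reqno,12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\newtheorem{exm}[defi]{Example}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
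\newcommand{\val}{\mathsf v}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title[Sets of lengths in orders]{Sets of lengths in orders in semisimple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of lengths $\sL(a)$ of a non-zero-divisor $a$ records how many factors can occur when $a$ is written as a product of atoms.
Let $R$ be a $\bZ$-order in a semisimple $\bQ$-algebra whose stably free right ideals are free, as is always the case under the Eichler condition.
We show that there exist $d$ and $N$ such that every set of lengths of $R$ is a union of at most $N$ arithmetical progressions with difference $d$.
This is best possible: given $d$ and $N$, a single prime order has a translate of every such union among its sets of lengths.
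We also establish the Structure Theorem for Unions of Sets of Lengths for $R$, prove that the elasticity of $R$ is rational or infinite, and characterize when it is finite.
In particular, for a number field $K$, an $\cO_K$-order in $M_n(K)$ has a transfer homomorphism to a monoid of zero-sum sequences only if it is hereditary.
The proofs combine elementary divisors, polyhedral cones, and $p$-adic quantifier elimination.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a $\bZ$-order in a finite-dimensional semisimple $\bQ$-algebra, and let $R^\bullet$ be its monoid of non-zero-divisors.
A non-unit $a \in R^\bullet$ usually has many factorizations into atoms, and the numbers of factors that occur form a finite set $\sL(a)$, the \emph{set of lengths} of $a$.
Unless all these sets are singletons, they become arbitrarily large.
One would like to know what they look like.

For orders in number fields, the answer is one of the main results of factorization theory.
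The \emph{Structure Theorem for Sets of Lengths} says that these sets are almost arithmetical multiprogressions: they are periodic, with one of finitely many periods, except within a bounded distance of their two ends.
Geroldinger proved this for rings of integers \cite{Ger88}.
The extension to non-maximal orders is considerably harder, and is presented in \cite[Chapter 4]{GHK06}.
Schmid showed that the description cannot be improved \cite{Sch09}.

For noncommutative orders, the corresponding theory has been built on transfer homomorphisms.
After work of Estes \cite{Est91} and the treatment of maximal orders in \cite{Sme13,BS15}, Smertnig constructed a transfer homomorphism to a monoid of zero-sum sequences for every bounded hereditary Noetherian prime ring that is \emph{Hermite}, meaning that its stably free right ideals are free \cite{Sme19}.
Thus the Structure Theorem holds for hereditary Hermite orders in simple algebras.
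The Hermite condition can fail only if the algebra has a totally definite quaternion algebra as a factor; see \cite{Sme13,SV19} for that case.

Most orders, among them all integral group rings of non-trivial finite groups, are not hereditary, and much less is known about them.
Baeth and Smertnig studied quaternion orders over discrete valuation rings \cite{BS18}.
They determined when the elasticity is finite, and proved the finiteness of the set of distances and the Structure Theorem for Unions of Sets of Lengths.
Barendrecht characterized finite elasticity for Hermite orders in central simple algebras that are quaternion orders, or are tiled wherever the completed algebra is not a division ring \cite{Bar21}.

In this paper we describe the sets of lengths of \emph{all} Hermite orders.
Our main result, Theorem~\ref{t-main}, is that for each such order there are $d$ and $N$ such that every set of lengths is a union of at most $N$ arithmetical progressions with difference $d$.
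Conversely, for given $d$ and $N$, all such unions occur up to translation in one prime Hermite order.
We thereby obtain a characterization of the families of sets that can occur, up to translation, in a Hermite order (Corollary~\ref{c-char}).
The progressions may lie arbitrarily far apart and may form different patterns in different places, so the Structure Theorem in its commutative form is false here.

Section~\ref{s-background} collects the results that we use.
In Section~\ref{s-compact} we pass to a finite product of $p$-adic orders.
We show that every factorization can be cut into boundedly many pieces, each of which is an atom or is close to zero in a corner ring.
In Section~\ref{s-cone} we show that the lengths of an element close to zero are given, up to a bounded error, by its elementary divisors and a rational polyhedral cone.
In Section~\ref{s-structure} we use quantifier elimination to control all the ways in which an element can be assembled from such pieces, and obtain the main result.
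The cone also yields the rationality of the elasticity and the Structure Theorem for Unions (Theorem~\ref{t-unions}).

In Section~\ref{s-elasticity} we characterize the Hermite orders of finite elasticity.
This gives a converse to the transfer theorem of \cite{Sme19} for $\cO_K$-orders in $M_n(K)$, and shows that a transfer homomorphism is not available for integral group rings.
Finally, Section~\ref{s-examples} contains the orders that realize prescribed sets of lengths.

\emph{Unless another base ring is named, an order is a $\bZ$-order in a nonzero finite-dimensional semisimple $\bQ$-algebra. Its center need not be a maximal order.}

\section{Background and Notation}\label{s-background}

We write $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$.
Intervals $[x,y]$ are real intervals, except when they serve as ranges of integer variables.
An \emph{arithmetical progression with difference $d$} is a set $\{k,k+d,\dots,k+ld\}\subset\bZ$ with $l \in \bN_0$.
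The symbol $O(1)$ stands for a bounded number or vector.

\subsection{Sets of lengths}

All monoids are cancellative.
Let $H$ be a monoid whose non-units are products of atoms.
We put $\sL(a)=\{0\}$ for $a\in H^\times$, and $\cL(H)=\{\,\sL(a)\mid a\in H\,\}$.
Then $\sL(a)+\sL(b)\subset\sL(ab)$, and \emph{associated} elements $a$ and $\varepsilon a\varepsilon'$, where $\varepsilon,\varepsilon'\in H^\times$, have the same set of lengths.
The elements of $\sL(a)$ are the lengths of the finite maximal chains in the poset $[aH,H]$ of principal right ideals containing $a$.

The \emph{set of distances} $\Delta(H)$ consists of the differences of consecutive elements of sets of lengths.
The \emph{elasticity} $\rho(H)$ is the supremum of $\sup\sL(a)/\min\sL(a)$ over all non-units $a$.
The union of all sets of lengths containing $k$ is denoted by $\cU_k(H)$.

The numbers $k-k'$ with $k,k'\in\sL(a)$ for some $a\in H$ form a subgroup $d\bZ$ of $\bZ$, where $d=d(H)\in\bN_0$.
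Hence
\[
\ell\colon H\to\bZ/d\bZ,\qquad \ell(a)=\sL(a)+d\bZ,
\]
is a homomorphism.
We regard $\ell(a)$ as a subset of $\bZ$.
If $d>0$, then some element has two lengths differing by $d$, and the sets of lengths of its powers contain arbitrarily long arithmetical progressions with difference $d$.

A homomorphism $\theta\colon H\to T$ is a \emph{transfer homomorphism} if $T=T^\times\theta(H)T^\times$, if $\theta^{-1}(T^\times)=H^\times$, and if every decomposition $\theta(a)=st$ lifts to a decomposition $a=bc$ with $\theta(b)=s\varepsilon^{-1}$ and $\theta(c)=\varepsilon t$ for some $\varepsilon\in T^\times$.
In this case $\sL(a)=\sL(\theta(a))$ and $\cL(H)=\cL(T)$; see \cite{BS15}.
For a subset $C_0$ of an abelian group, $\cB(C_0)$ is the monoid of zero-sum sequences over $C_0$.
If $C_0$ is finite, then $\cB(C_0)$ is finitely generated and has finite elasticity.
The monoid $H$ is \emph{transfer Krull} if it has a weak transfer homomorphism to some $\cB(C_0)$; see \cite{Ger16}.
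Of such a map we use only that it is a homomorphism preserving sets of lengths.

\subsection{Orders and class groups}

Let $R$ be an order in $A$, so that $R^\bullet=R\cap A^\times$.
Put $R_p=R\otimes\bZ_p$ and $\widehat R=\prod_pR_p$, and let $\bJ=(\widehat R\otimes\bQ)^\times$ be the group of finite ideles.
For $\alpha\in\bJ$ let $\alpha R=A\cap\alpha\widehat R$.
The map $\alpha\widehat R\mapsto\alpha R$ is an isomorphism of posets onto the locally principal right $R$-lattices in $A$.
Taking the stable isomorphism class of $\alpha R$ defines an epimorphism
\[
\chi_R\colon\bJ\to\Cl(R)
\]
onto the locally free class group, which is finite and abelian.
It vanishes on $A^\times$ and on $\widehat R^\times$.
For these facts see \cite{Fro75} or \cite[\S49]{CR87}.

If no simple factor of $A$ is a totally definite quaternion algebra (the \emph{Eichler condition}), then $R$ is Hermite by Jacobinski's cancellation theorem \cite[\S51]{CR87}.
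If $R$ is Hermite, then $\alpha R$ is principal exactly when $\chi_R(\alpha)=0$.
In that case every element of the monoid
\[
\widehat H=\widehat R\cap\ker\chi_R
\]
has the form $a\varepsilon$ with $a\in R^\bullet$ and $\varepsilon\in\widehat R^\times$, and $[aR^\bullet,R^\bullet]\cong[a\widehat H,\widehat H]$.
Hence sets of lengths may be computed in $\widehat H$, and $\cL(R^\bullet)=\cL(\widehat H)$.

\subsection{Definable sets}

A \emph{Presburger set} is a subset of $\bZ^n$ that is first-order definable in $(\bZ,+,<)$.
By Presburger's theorem, it is a Boolean combination of sets given by linear inequalities and linear congruences.
A Presburger subset of $\bN_0^n$ is also a finite union of \emph{linear sets} $\nu+\bN_0\pi_1+\dots+\bN_0\pi_r$; see \cite{GS66}.
We call $\nu$ the \emph{base} and the $\pi_i$ the \emph{periods}.
After scaling, the same applies to rational vectors with bounded denominators.

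Fix finitely many primes $p$.
Consider the structure consisting of the fields $\bQ_p$, one copy of $(\bZ,+,<)$, and the valuations $\val_p\colon\bQ_p\to\bZ$, where for this purpose $\val_p(0)=0$.
\emph{Definable} will mean first-order definable in this structure, with parameters.
We use $p$-adic quantifier elimination in the following form.

\begin{thm}[\cite{Pas90,Bas91}]\label{t-qe}
If there is only one prime $p$, then every formula in field variables $x$ and integer variables $k$ is equivalent to a finite disjunction of formulas
\[
\psi(x)\wedge\vartheta\big(\val_p(f_1(x)),\dots,\val_p(f_r(x)),k\big),
\]
where $\psi$ has no free integer variables, the $f_i$ are polynomials, and $\vartheta$ defines a Presburger set.
\end{thm}

The usual formulation involves angular components modulo powers of $p$.
For $\bQ_p$ these take finitely many values and are definable \cite{Den86}, so they can be absorbed into $\psi$.

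\begin{lemma}\label{l-def}
\begin{enumerate}
\item Every definable subset of $\bZ^n$ is a Presburger set.
\item Let $X\subset Y\times\bZ$ be definable.
Then there exist $D,N\in\bN$ such that, for each $y\in Y$, one can partition $\bZ$ into at most $N$ intervals on each of which the condition $(y,k)\in X$ depends only on $k$ modulo $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider finite disjunctions of formulas $\bigwedge_p\psi_p(x_p)\wedge\vartheta$.
Here $\psi_p$ is as in Theorem~\ref{t-qe} for the prime $p$, and $\vartheta$ is a Presburger condition on the integer variables and on valuations of polynomials in the various $x_p$.
Up to equivalence, this class contains the atomic formulas and is closed under Boolean operations and quantification over $\bZ$.
It is also closed under existential quantification over $\bQ_p$: regard the valuations coming from the other fields as integer variables and apply Theorem~\ref{t-qe}.
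So it contains all formulas, which gives (1).
In (2), it follows that each fiber of $X$ is a Boolean combination of boundedly many half-lines and of residue classes to a fixed modulus.
\end{proof}

The use of quantifier elimination to reduce $p$-adic problems to Presburger sets goes back to Denef \cite{Den84}.

\section{Compact orders and their corners}\label{s-compact}

In this section we replace $R$ by a finite product of $p$-adic orders, and prove the combinatorial lemma by which factorizations are cut into pieces.

\begin{defi}
A \emph{compact order} $\Lambda$ is a nonzero finite product of $\bZ_p$-orders in semisimple $\bQ_p$-algebras, where $p$ may vary.
Put $A=\Lambda\otimes\bQ$.
A \emph{class map} is a homomorphism $\chi$ from $A^\times$ to a finite abelian group $C$ with $\chi(\Lambda^\times)=0$.
We set $H(\Lambda,\chi)=\Lambda\cap\ker\chi$.
\end{defi}

The following reduction is analogous to the passage to $T$-block monoids in the commutative theory \cite{GHK06}; compare also the transfer result in \cite{Bar21}.

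\begin{prop}\label{p-reduce}
Let $R$ be a Hermite order, and let $S$ be the finite set of primes at which $R$ is not maximal.
There are $r\in\bN$ and a class map $\chi$ for $\Lambda=\prod_{p\in S}R_p\times\bZ_2^{\,r}$ such that $\cL(R^\bullet)=\cL(H(\Lambda,\chi))$.
\end{prop}

\begin{proof}
The ring $\prod_{p\notin S}R_p$ is a product of rings $M_{n_j}(\cO_j)$, where $\cO_j$ is the valuation ring of a $p$-adic division algebra \cite[\S17]{Rei75}.
For $x\in M_{n_j}(\cO_j)^\bullet$ let $l_j(x)$ be the length of the cokernel of $x$ on $\cO_j^{n_j}$.
The elementary divisor theorem shows that $\chi_R(x)=l_j(x)c_j$ for a fixed class $c_j\in \Cl(R)$.
It also shows that every decomposition of $l_j(x)$ as a sum of two nonnegative integers comes from a decomposition of $x$ as a product.

Let $C_0$ be the set of all $c_j$, let $r=|C_0|$, and index the factors of $\bZ_2^{\,r}$ by $C_0$.
Define $\chi(y,(z_c))=\chi_R(y)+\sum_c\val_2(z_c)c$.
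For $\alpha\in\widehat H$ put $n_c(\alpha)=\sum_{c_j=c}l_j(\alpha_j)$.
By the two properties above,
\[
\widehat H\to H(\Lambda,\chi),\qquad \alpha\mapsto\big((\alpha_p)_{p\in S},(2^{n_c(\alpha)})_{c\in C_0}\big)
\]
is a transfer homomorphism.
\end{proof}

From here on, $\Lambda$ is a compact order with class map $\chi$, and $H=H(\Lambda,\chi)$.
Let $J$ be the Jacobson radical of $\Lambda$, and let $q$ be the product of the primes involved in $\Lambda$.
The ring $\Lambda$ is semiperfect, so it has finitely many conjugacy classes of idempotents.
The \emph{index} $\ind(a)=|\Lambda/a\Lambda|$ is multiplicative on $\Lambda^\bullet$, and at least $2$ on non-units.
Therefore $H^\times=\Lambda^\times$, non-units of $H$ are products of atoms, and $\max\sL(a)\le\log_2\ind(a)$.
In particular, the elements of $H$ in a compact subset of $A^\times$ have bounded lengths.

For an idempotent $f\ne0$, the corner $\Lambda_f=f\Lambda f$ is a compact order with class map $x\mapsto\chi(1-f+x)$.
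We denote the resulting monoid by $H_f$.

\begin{lemma}\label{l-corner}
Let $x\in H_f$ and $e=1-f$.
Then $yH_f\mapsto(e+y)H$ is an isomorphism of posets $[xH_f,H_f]\to[(e+x)H,H]$.
In particular, $\sL_H(e+x)=\sL_{H_f}(x)$.
\end{lemma}

\begin{proof}
Since $(e+y)^{-1}(e+y')=e+y^{-1}y'$, the map is an embedding of posets.
Let $b\in H$ with $b\Lambda\supset(e+x)\Lambda=e\Lambda\oplus x\Lambda$.
Then $b\Lambda=e\Lambda\oplus(b\Lambda\cap f\Lambda)$.
As $b\Lambda\cong\Lambda$, the Krull--Schmidt theorem gives $b\Lambda\cap f\Lambda\cong f\Lambda$.
Hence $b\Lambda\cap f\Lambda=y\Lambda$ with $y\in\Lambda_f^\bullet$.
Thus $b\in(e+y)\Lambda^\times$, and consequently $y\in H_f$.
\end{proof}

\subsection{A splitting lemma}

\begin{defi}
An element of $\Lambda$ is \emph{$m$-deep} if it lies in $q^m\Lambda$.
An \emph{$m$-block} is an element of $H$ associated to $1-f+x$, where $f\neq0$ is an idempotent and $x\in H_f$ is $m$-deep in $\Lambda_f$.
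\end{defi}

Let $\crk(a)$, the \emph{corank} of $a$, be the length of the module $\Lambda/(a\Lambda+J)$.
It vanishes exactly on units.
Since $\Lambda/J$ is semisimple, $\crk(bac)\ge\crk(a)$ for all $b,c\in\Lambda$.

\begin{lemma}\label{l-block}
For every $m\in\bN$ there is $n=n(m)\in\bN$ with the following property.
If $a=b_1\cdots b_nc$ in $H$ and $\crk(b_i)=\crk(a)>0$ for all $i$, then $a$ is an $m$-block.
\end{lemma}

\begin{proof}
Choose $n$ with $J^n\subset q^m\Lambda$.
In $\Lambda/J$ every element is associated to an idempotent, and units and idempotents lift to $\Lambda$.
So we may assume $a\equiv e \pmod J$ for an idempotent $e$.
Then $eae$ is invertible in $e\Lambda e$, and by Gaussian elimination we may assume $a=e+x$ with $x\in fJf$, where $f=1-e$.
Now $\crk(a)$ is the length of $f\Lambda/fJ$, and $f\ne0$.

By Lemma~\ref{l-corner} there are $x_1,\dots,x_n\in H_f$ such that $x\in x_1\cdots x_n\Lambda_f$ and $b_i$ is associated to $e+x_i$.
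The corank of $e+x_i$ is the length of $f\Lambda/(x_i\Lambda+fJ)$.
As it equals $\crk(a)$, we have $x_i\in J$.
Hence $x\in fJ^nf\subset q^m\Lambda_f$.
\end{proof}

The next lemma is a Ramsey-type statement in the spirit of Simon's factorization forests \cite{Sim90}.
It will be essential that the depth of the blocks may be prescribed as a function of their number.

\begin{lemma}\label{l-split}
For every function $F\colon\bN\to\bN$ there is $h_0\in\bN$ with the following property.
Every nonempty finite sequence of non-units of $H$ can be cut into $h\le h_0$ consecutive segments, each of which has a single term or has an $F(h)$-block as its product.
\end{lemma}

\begin{proof}
The corank of a segment is that of its product.
Give a segment weight $0$ if it has one term, and otherwise let its weight be its corank.

Suppose that a segment has weight $r>0$ and that its product is not an $m$-block.
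Starting from the left, repeatedly cut off the shortest initial part of corank $r$, as long as there is one.
By Lemma~\ref{l-block} this happens fewer than $n(m)$ times.
Now separate the last term from each of these parts.
The segment has then been cut into at most $2n(m)$ segments of weight less than $r$.

Start with the whole sequence as one segment.
If there are currently $h$ segments and one of them violates the conclusion, cut it in this way with $m=F(h)$.
At each step, the multiset of weights changes by replacing one weight by at most $2n(F(h))$ smaller ones.
There are finitely many initial multisets, and each multiset has finitely many possible successors.
No infinite succession exists, because the vector of multiplicities, read from the largest weight down, decreases lexicographically.
By K\H{o}nig's lemma only finitely many multisets can be reached at all.
This gives $h_0$.
\end{proof}

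\section{Elementary divisors and a polyhedral cone}\label{s-cone}

In this section we determine the sets of lengths of deep elements, up to a bounded error at both ends.

Choose a maximal order $\Gamma\supset\Lambda$.
We identify $A=\prod_iM_{n_i}(D_i)$ and $\Gamma=\prod_iM_{n_i}(\cO_i)$, where $D_i$ is a division algebra over $\bQ_{p_i}$ with valuation ring $\cO_i$.
The valuation of $D_i$ is normalized by $\val(p_i)=1$.
Let $I$ be the set of diagonal positions in all factors, and let $W=\prod_i\mathfrak S_{n_i}$ act on $\bR^I$.

For $g\in A^\times$, the double coset $\Gamma^\times g\Gamma^\times$ contains a diagonal matrix.
Let $\lambda(g)\in\bQ^I$ be the vector of the valuations of its entries, arranged decreasingly in each factor.
Let $B\subset A^\times$ be the group of upper triangular matrices, and let $\delta\colon B\to\bQ^I$ be the homomorphism given by the valuations of the diagonal entries.
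The maps $\lambda$ and $\delta$ have bounded denominators and are definable.
Column operations show that $A^\times=B\Gamma^\times$.

Put $G=\ker\chi$ and $Z=|C|\bZ^I$.
For $\mu\in Z$, let $t^\mu\in G$ be the diagonal matrix whose entries are powers of the respective $p_i$ and which satisfies $\delta(t^\mu)=\mu$.
Parts (1) and (2) of the following lemma are standard; compare \cite[\S4.4]{BT72}.

\begin{lemma}\label{l-cartan}
\begin{enumerate}
\item If $x$ and $y$ range over a compact subset of $A^\times$, then $\lambda(xgy)=\lambda(g)+O(1)$, uniformly in $g$.
\item Let $b\in B$. There is $w\in W$ with $\lambda(b^m)=m\,w\delta(b)+O(1)$ for $m\in\bN_0$, the bound depending on $b$.
Moreover, $\delta(b)\in\conv(W\lambda(b))$.
\item For every $c>0$ there is a compact set $\Omega=\Omega^{-1}\subset G$ such that $g\in\Omega t^\mu\Omega$ whenever $g\in G$ and $\mu\in Z$ has distance at most $c$ from $W\lambda(g)$.
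\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume $A=M_n(D)$ and $\Gamma=M_n(\cO)$.
Let $s_j(g)$ be the sum of the first $j$ entries of $\lambda(g)$.
For $g\in\Gamma$ this is, up to a constant factor, the maximal length of a $j$-generated submodule of $\cO^n/g\cO^n$.
Submodules and quotients of $j$-generated $\cO$-modules are $j$-generated.
Hence $s_j(gg')\le s_j(g)+s_j(g')$, with equality for $j=n$.
Scaling by powers of $p$ extends this to all of $A^\times$, and (1) follows.

(2) Write $\delta(b)=(\delta_1,\dots,\delta_n)$.
For $i<j$, conjugation by $1+xE_{ij}$ adds $xb_{jj}-b_{ii}x$ to the entry $b_{ij}$, and otherwise changes only entries further from the diagonal.
If $\delta_i\neq\delta_j$, then the $\bQ_p$-linear map $x\mapsto xb_{jj}-b_{ii}x$ on $D$ is injective, and hence bijective.
So after conjugation we may assume $b_{ij}=0$ whenever $\delta_i\ne\delta_j$.
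Conjugating by a suitable $t^\mu$, we also achieve $\val(b_{ij})\ge\delta_i$ for all $i<j$.
After a permutation of the indices, $b$ is then block diagonal, and each block is a power of a uniformizer of $D$ times an invertible matrix over $\cO$.
The uniformizer normalizes $\cO$, so the first claim follows from (1).
Since $s_j(b^m)\le ms_j(b)$, with equality for $j=n$, the vector $\delta(b)$ is majorized by $\lambda(b)$.
By Rado's theorem \cite{Rad52}, this is the second claim.

(3) We have $g=xt^\mu y$ with $x$ and $y$ in a compact subset of $A^\times$ depending only on $c$.
The group $A^\times$ is generated by diagonal and elementary matrices, and the latter are $|C|$-th powers.
So every class in $\chi(A^\times)$ is represented by a diagonal matrix.
Choose $s$ from a fixed finite set of diagonal matrices with $xs\in G$.
Then $g=(xs)t^\mu(s^{-1}y)$, and both outer factors lie in the closed subgroup $G$.
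\end{proof}

\begin{lemma}\label{l-definable}
The monoid $H$, its set of atoms, and the relation $k\in\ell(a)$ are definable.
\end{lemma}

\begin{proof}
Every element of $G$ can be multiplied into $H$ by a central element of $H$.
So $\ell$ extends to a homomorphism on $G$, which vanishes on $\Lambda^\times$.
Let $n$ be a multiple of $|C|$ such that $\gamma^n\in\Lambda^\times$ for all $\gamma\in\Gamma^\times$.
Let $T$ be the definable group of $n$-th powers of invertible diagonal matrices with entries in the fields $\bQ_{p_i}$.
Each $s\in T$ lies in $t^{\delta(s)}\Lambda^\times$.
Hence $T\subset G$, and $\ell(s)$ is an additive function of $\delta(s)\in n\bZ^I$.

By Lemma~\ref{l-cartan}(3), and since $\Lambda^\times$ is open, $G$ is a finite union of sets $\Lambda^\times xTy\Lambda^\times$ with $x,y\in G$.
On such a set, $\ell(\varepsilon xsy\varepsilon')=\ell(x)+\ell(s)+\ell(y)$.
Thus $G$ and $\ell$ are definable.
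So are $\Lambda$ and $\Lambda^\times$, and the claims follow.
\end{proof}

The cone in the next proposition comes from decomposing walks in a graph into cycles, as in Parikh's theorem \cite{Par66} for regular languages.

\begin{prop}\label{p-cone}
There exist a $W$-invariant rational polyhedral cone
\[
\cC=\{\,(\mu,k)\in\bR_{\ge0}^I\times\bR_{\ge0}\mid\varphi_-(\mu)\le k\le\varphi_+(\mu)\,\},
\]
with $0\le\varphi_-\le\varphi_+$ on $\bR_{\ge 0}^I$, and constants $c_1$, $m_1$ with the following properties.
\begin{enumerate}
\item $\varphi_-$ is a maximum, and $\varphi_+$ is a minimum, of finitely many rational linear forms.
\item $\sL(a)\subset[\varphi_-(\lambda(a))-c_1,\ \varphi_+(\lambda(a))+c_1]$ for all $a\in H$.
\item If $a\in H$ is $m_1$-deep, then every real number in $[\varphi_-(\lambda(a)),\varphi_+(\lambda(a))]$ has distance at most $c_1$ from $\sL(a)$.
\end{enumerate}
\end{prop}

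\begin{proof}
\emph{Step 1: Factorizations as walks.}
Let $x_1,\dots,x_n$ represent the cosets in $\Gamma^\times/\Lambda^\times$.
Form a directed graph on $[1,n]$ with one edge from $s$ to $s'$ for every atom $u$ of $H$ such that $x_sux_{s'}^{-1}\in B$.
The \emph{weight} of this edge is $\delta(x_sux_{s'}^{-1})\in\bQ^I_{\ge0}$, and the weight of a walk is the sum of the weights of its edges.

Let $a=u_1\cdots u_k$ with atoms $u_j$.
Choose $\gamma_0,\gamma_k\in\Gamma^\times$ such that $\gamma_0a=b_k\gamma_k$, with $b_k$ diagonal and $\delta(b_k)=\lambda(a)$.
Put $b_0=1$, and for $0<j<k$ write $\gamma_0u_1\cdots u_j=b_j\gamma_j$ with $b_j\in B$ and $\gamma_j\in\Gamma^\times$.
If $\gamma_j=x_{s_j}\varepsilon_j$ with $\varepsilon_j\in\Lambda^\times$, then
\[
x_{s_{j-1}}(\varepsilon_{j-1}u_j\varepsilon_j^{-1})x_{s_j}^{-1}=b_{j-1}^{-1}b_j\in B.
\]
Hence there is a walk of length $k$ and weight $\lambda(a)$.

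\emph{Step 2: The cone.}
The set $Y=\{\,\lambda(g)\mid g\in H,\ \min\sL(g)\le n\,\}$ is definable.
Write it as a finite union of linear sets, and let $P\subset\bR^I_{\ge0}$ be the cone generated by the $W$-orbits of all their periods.
A walk from $s$ to $s'$ has weight $\delta(x_sgx_{s'}^{-1})$, where $g$ is the product of its atoms.
So by Lemma~\ref{l-cartan}(2), the weights of the walks of length at most $n$ lie in $\conv(WY)$, and hence at bounded distance from $P$.

For $j\in[1,n]$, the set $Y_j$ of weights of closed walks of length $j$ is definable as well.
Write it as a finite union of linear sets, and let $V_j\subset Y_j$ be the set of their bases.
Since $Y_j$ stays at bounded distance from the closed cone $P$, all their periods lie in $P$.
Thus $Y_j\subset V_j+P$.
Let $\cC$ be the cone generated by $P\times\{0\}$ and the sets $WV_j\times\{j\}$.

From any walk one can successively remove closed walks of length at most $n$, until a walk of length less than $n$ remains.
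By Step 1, therefore,
\begin{equation}\label{e-near}
(\lambda(a),k)\in\cC+O(1)\qquad\text{for all $a\in H$ and $k\in\sL(a)$.}
\end{equation}
We have $t^\mu\in H$ whenever all coordinates of $\mu\in Z$ are large.
So the projection of $\cC$ to $\bR^I_{\ge0}$ is a closed cone within bounded distance of every point of $\bR^I_{\ge0}$, and it must be all of $\bR^I_{\ge0}$.
Non-units of $\Lambda^\bullet$ are non-units of $\Gamma$, so $0\notin V_j$, and the fibers of the projection are bounded.
The finitely many inequalities defining $\cC$ now give $\varphi_-$ and $\varphi_+$ as in (1).
These functions are Lipschitz continuous, so \eqref{e-near} implies (2).

\emph{Step 3: Realizing the generators.}
Multiply the above generators of $\cC$ by a positive integer, to obtain generators $(\mu_1,k_1),\dots,(\mu_r,k_r)$ with $\mu_i\in Z$.
We claim that for $i\in[1,r]$ and $m\in\bN_0$ there is $g_{i,m}\in H$ that satisfies $\lambda(g_{i,m})\in mW\mu_i+O(1)$ and has a length $mk_i+O(1)$.
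If the generator comes from a period of $Y$, this holds by the definition of $Y$.
If it comes from a closed walk, take suitable powers of the product of its atoms, and apply Lemma~\ref{l-cartan}(2).

By Lemma~\ref{l-cartan}(3) there is a compact set $\Omega=\Omega^{-1}\subset G$ such that $g_{i,m}\in\Omega t^{m\mu_i}\Omega$ for all $i$ and $m$, and such that every $a\in H$ has the form
\[
a=yt^\mu y'\qquad\text{with $y,y'\in\Omega$, $\mu\in Z$, and $\mu=\lambda(a)+O(1)$.}
\]
Choose $\zeta\in Z$ with equal coordinates, so large that the central element $z=t^\zeta$ satisfies $z\Omega\Gamma\Omega\subset\Lambda$.

\emph{Step 4: Proof of \textup{(3)}.}
Write $a=yt^\mu y'$ as above, and let $(\lambda(a),\kappa)\in\cC$.
If $a$ is sufficiently deep, then $\mu'=\mu-(r+1)\zeta\ge0$.
By Lipschitz continuity, $(\mu',\kappa')\in\cC$ for some $\kappa'=\kappa+O(1)$.
Write this point as a nonnegative combination of the generators, and round the coefficients down to integers $l_1,\dots,l_r$.
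Then $\sum_il_ik_i=\kappa+O(1)$, and $\mu''=\mu'-\sum_il_i\mu_i\in Z$ is nonnegative and bounded.
Write $g_i=g_{i,l_i}=y_it^{l_i\mu_i}y_i'$ with $y_i,y_i'\in\Omega$.
Then
\[
a=(zyt^{\mu''}y_1^{-1})\,g_1\,(z{y_1'}^{-1}y_2^{-1})\,g_2\cdots g_r\,(z{y_r'}^{-1}y').
\]
The $r+1$ factors in parentheses lie in $H$ and in a fixed compact subset of $A^\times$, so their lengths are bounded.
Hence $a$ has a length $\kappa+O(1)$.
\end{proof}

As in the commutative theory \cite[Chapter 4]{GHK06}, bounded gaps can be filled by splitting off an element whose set of lengths contains a long progression.

\begin{prop}\label{p-deep}
Let $d=d(H)$.
There are $c_0,m_0\in\bN$ with the following properties.
For $m_0$-deep $a\in H$ put
\[
\sK(a)=\begin{cases}
\ell(a)\cap[\varphi_-(\lambda(a))+c_0,\ \varphi_+(\lambda(a))-c_0]&\text{if $d>0$,}\\
\ell(a)&\text{if $d=0$,}
\end{cases}
\]
and for all other $a\in H$ put $\sK(a)=\emptyset$.
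\begin{enumerate}
\item $\sK(a)\subset\sL(a)$, and the relation $k\in\sK(a)$ is definable.
\item If $a$ is $m_0$-deep, then $\sK(a)\neq\emptyset$, and every element of $\sL(a)$ has distance at most $2c_0+d$ from $\sK(a)$.
\item If $d>0$, then $|\sK(a)|$ exceeds any given bound for all sufficiently deep $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Definability follows from Lemma~\ref{l-definable} and Proposition~\ref{p-cone}(1).
If $d=0$, then $\ell(a)=\sL(a)$ and there is nothing more to show.

Let $d>0$.
Fix $b\in H$ with $\{l,l+d,\dots,l+Md\}\subset\sL(b)$, where $Md\ge2c_1$.
If $a$ is sufficiently deep, then $a'=b^{-1}a$ lies in $H$ and is $m_1$-deep.
Moreover, $\lambda(a')=\lambda(a)+O(1)$.
So we can choose $c_0\ge c_1$ such that $k\in\sK(a)$ implies $(\lambda(a'),k-l-c_1)\in\cC$.
By Proposition~\ref{p-cone}(3), there is then $k'\in\sL(a')$ with $l\le k-k'\le l+2c_1$.
Since $k-k'\in\ell(b)$, we get $k-k'\in\sL(b)$, and hence $k\in\sL(a)$.

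Any given element of $H$ is a left divisor of all sufficiently deep elements.
Therefore $\max\sL(a)-\min\sL(a)$ tends to infinity with the depth of $a$.
After enlarging $m_0$, statements (2) and (3) follow from Proposition~\ref{p-cone}(2).
\end{proof}

\section{Structure theorems}\label{s-structure}

We now combine the two preceding sections.
We need a well-known fact on sumsets.

\begin{lemma}\label{l-sum}
Let $d_1,\dots,d_h\in\bN$ have greatest common divisor $d$.
There is $c\in\bN$ with the following property.
If each $K_i$ is an arithmetical progression with difference $d_i$ and at least $c$ terms, then $K=K_1+\dots+K_h$ contains
\[
(\min K+d\bZ)\cap[\min K+c,\ \max K-c].
\]
\end{lemma}

\begin{proof}
Let $M=\max_i d_i$.
Choose $E$ such that every multiple of $d$ in $[0,M]$ has the form $\sum_ie_id_i$ with integers $|e_i|\le E$.
Remove $E$ terms from both ends of each $K_i$.
Consecutive elements in the sum of the shortened progressions differ by at most $M$.
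Adding a multiple of $d$ in $[0,M]$ to an element of this sum gives an element of $K$.
\end{proof}

\begin{thm}\label{t-main}
Let $R$ be a Hermite order.
Then there exist $d,N\in\bN$ such that, for every $a\in R^\bullet$, the set $\sL(a)$ is a union of at most $N$ arithmetical progressions with difference $d$.
\end{thm}

\begin{proof}
By Proposition~\ref{p-reduce}, it suffices to prove this for $H=H(\Lambda,\chi)$.
Fix a finite set $\mathcal F$ of representatives for the conjugacy classes of nonzero idempotents of $\Lambda$.
For $f\in\mathcal F$ and $x\in H_f$, let $\sK(x)$ be the set given by Proposition~\ref{p-deep} for the monoid $H_f$.

A \emph{type} is a nonempty sequence $\tau=(f_1,\dots,f_h)$ in $\mathcal F\cup\{0\}$.
A \emph{$\tau$-decomposition} of $a\in H$ is an expression $a=b_1\cdots b_h$ in which $b_i$ is an atom if $f_i=0$, and
\[
b_i=\varepsilon_i(1-f_i+x_i)\varepsilon_i'\qquad\text{with $\varepsilon_i,\varepsilon_i'\in\Lambda^\times$ and $x_i\in H_{f_i}$}
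\]
otherwise.
Put $K_i=\{1\}$ in the first case and $K_i=\sK(x_i)$ in the second.
Let $\sK_\tau(a)$ be the union of the sets $K_1+\dots+K_h$ over all $\tau$-decompositions of $a$.

By Lemma~\ref{l-corner} we have $\sK_\tau(a)\subset\sL(a)$.
For fixed $\tau$, the relation $k\in\sK_\tau(a)$ is definable.
Let $D_\tau$ and $N_\tau$ be the constants given by Lemma~\ref{l-def}(2).
Thus, for each $a$, the set $\sK_\tau(a)$ is $D_\tau$-periodic on each of at most $N_\tau$ intervals partitioning $\bZ$.

\medskip\noindent\textbf{Claim.}
For every type $\tau$ there are $m_\tau,N'_\tau\in\bN$ with the following property.
For each $a\in H$, at most $N'_\tau$ integers $k\notin\sK_\tau(a)$ lie in $\sL(b_1)+\dots+\sL(b_h)$ for some $\tau$-decomposition of $a$ in which all $x_i$ are $m_\tau$-deep.

\begin{proof}[Proof of Claim]
Let $d_\tau$ be the greatest common divisor of the numbers $d(H_{f_i})$ with $f_i\ne0$.
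If $d_\tau=0$, which includes the case that all $f_i$ vanish, then $\sL(b_i)=K_i$ for large $m_\tau$, and no such $k$ exists.

Let $d_\tau>0$, and let $k\in\sL(b_1)+\dots+\sL(b_h)$.
We apply Proposition~\ref{p-deep}, and then Lemma~\ref{l-sum} to those $K_i$ with $f_i\ne0$ and $d(H_{f_i})>0$.
The remaining $K_i$ are singletons.
If $m_\tau$ is large, we find that $K_1+\dots+K_h$ contains a progression $Q$ with difference $d_\tau$ and at least $D_\tau$ terms, such that $k\in Q+d_\tau\bZ$ and $k$ has distance at most $c_\tau$ from $Q$.
Here $c_\tau$ depends only on $\tau$.

Extend $Q$ to a maximal progression $Q'\subset\sK_\tau(a)$ with difference $d_\tau$.
Suppose that $k\notin\sK_\tau(a)$.
Then $k>\max Q'$ or $k<\min Q'$, and by symmetry we consider the first case.
With $y=\max Q'$, we have $y<k\le y+c_\tau$.
The integers $y-(D_\tau-1)d_\tau$ and $y+d_\tau$ are congruent modulo $D_\tau$, but only the first of them lies in $\sK_\tau(a)$.
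So they belong to different intervals of the partition.
Hence $k$ has distance at most $c_\tau+D_\tau d_\tau$ from an endpoint of one of these at most $N_\tau$ intervals.
This leaves boundedly many possibilities for $k$.
\end{proof}

Let $F(h)$ be the maximum of $m_\tau$ over the finitely many types of length $h$, and let $h_0$ be given by Lemma~\ref{l-split}.
Let $a$ be a non-unit and $k\in\sL(a)$.
Applying that lemma to a factorization of length $k$, we obtain a $\tau$-decomposition of length $h\le h_0$ in which all $x_i$ are $m_\tau$-deep and $k\in\sL(b_1)+\dots+\sL(b_h)$.

Therefore $\sL(a)$ is the union of the sets $\sK_\tau(a)$, over the finitely many types of length at most $h_0$, and of at most $\sum_\tau N_\tau'$ further points.
Let $d$ be a common multiple of the corresponding $D_\tau$.
Each of the finite sets $\sK_\tau(a)$ is a union of at most $dN_\tau$ progressions with difference $d$, and the theorem follows.
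\end{proof}

\begin{remark}
\begin{enumerate}
\item In particular, a set of lengths of $R$ has fewer than $N$ gaps of size greater than $d$.
\item With $\chi=0$, the proof gives the same result for every $\bZ_p$-order in a semisimple $\bQ_p$-algebra.
\item The proof gives no explicit bounds for $d$ and $N$. Since it relies on Theorem~\ref{t-qe}, it does not cover orders over global function fields.
\end{enumerate}
\end{remark}

Unions of sets of lengths behave just as in the commutative case.
If $d(R^\bullet)=0$, then $\rho(R^\bullet)=1$ and $\cU_k(R^\bullet)=\{k\}$, so we exclude this case.

\begin{thm}\label{t-unions}
Let $R$ be a Hermite order with $d=d(R^\bullet)>0$.
\begin{enumerate}
\item The elasticity $\rho=\rho(R^\bullet)$ is rational or infinite.
\item There is $M\in\bN$ such that, for all $k\ge M$,
\[
(k+d\bZ)\cap[k/\rho+M,\ \rho k-M]\ \subset\ \cU_k(R^\bullet)\ \subset\ (k+d\bZ)\cap[k/\rho,\ \rho k].
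\]
\end{enumerate}
\end{thm}

\begin{proof}
We again work in $H=H(\Lambda,\chi)$.
Let $\mu\in\bR^I_{\ge0}$.
There is an $m_0$-deep element $a\in H$ with $\lambda(a)\in W\mu+O(1)$ and with prescribed $\ell(a)$: take $a=t^{\mu'}u^j$, with a suitable $\mu'=\mu+O(1)$, a fixed atom $u$, and $0\le j<d$.
By Proposition~\ref{p-deep}, there is a constant $c$, independent of $\mu$, such that
\begin{equation}\label{e-fill}
\ell(a)\cap[\varphi_-(\mu)+c,\ \varphi_+(\mu)-c]\subset\sL(a).
\end{equation}

(1) Consider the rational polyhedral cone
\[
\cD=\{\,(k,k')\in\bR^2_{\ge0}\mid(\mu,k),(\mu,k')\in\cC\text{ for some }\mu\,\},
\]
which is symmetric in $k$ and $k'$.
If $k,k'\in\sL(a)$, then $nk,nk'\in\sL(a^n)$ for all $n$.
Applying Proposition~\ref{p-cone}(2) and taking a limit point of the bounded sequence $\lambda(a^n)/n$, we find $(k,k')\in\cD$.
Conversely, if $(k,k')\in\cD$ and $k<k'$, then \eqref{e-fill} gives, for large $n$, elements having lengths $nk+O(1)$ and $nk'+O(1)$.
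Hence $\cD$ is defined by $k'\le\rho k$ and $k\le\rho k'$ if $\rho<\infty$, and is the whole quadrant otherwise.
This proves (1).

(2) The second inclusion is clear.
Since $\rho>1$, there is $\mu_0$ over which the fiber of $\cC$ contains an interval $[s-c,s+c]$.
Let $k\equiv k'\pmod d$, and suppose that $(k-s,k'-s)\in\cD$, as witnessed by $\mu$.
Then \eqref{e-fill}, applied to $\mu+\mu_0$, gives an element with $k,k'\in\sL(a)$.
For large $M$, this covers all $k\ge M$ and all $k'$ in the set on the left.
\end{proof}

\section{Finite elasticity}\label{s-elasticity}

In this section we decide which alternative holds in Theorem~\ref{t-unions}(1).
We begin with the local situation, where the results of Section~\ref{s-compact} apply with $\chi=0$.

\begin{prop}\label{p-local}
For a $\bZ_p$-order $\Lambda$ in a semisimple algebra $A$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Every zero-divisor of $\Lambda$ lies in $be\Lambda$ for some $b\in\Lambda^\bullet$ and some idempotent $e\ne1$ of $\Lambda$.
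\item[(b)] The atoms of $\Lambda^\bullet$ have bounded index.
\item[(c)] For every non-unit $z\in\Lambda^\bullet$, the least length of an element of $z^m\Lambda^\bullet$ tends to infinity with $m$.
\end{enumerate}
If they hold, then $f\Lambda f$ is a domain for every primitive idempotent $f$, and $\Lambda$ is a product of orders in simple algebras.
\end{prop}

\begin{proof}
(a)${}\Rightarrow{}$(b):
Otherwise some sequence of atoms, with index tending to infinity, converges to a zero-divisor.
Suppose that the limit lies in $be\Lambda$.
Then almost all these atoms lie in the open right ideal generated by the non-unit $b(e+p(1-e))$.
So they are associated to this element, a contradiction.

(b)${}\Rightarrow{}$(a):
A zero-divisor $a$ is a limit of elements of $\Lambda^\bullet$ whose index, and hence whose least length, tends to infinity.
There are only finitely many right ideals of each finite index, and they are closed.
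A diagonal argument therefore gives atoms $u_1,u_2,\dots$ with $a\in u_1\cdots u_j\Lambda$ for all $j$.

The numbers $r_i=\max_j\crk(u_i\cdots u_j)$ are positive and non-increasing in $i$.
Fix $i$ from which on they are constant, and put $b=u_1\cdots u_{i-1}$.
For every $m$, Lemma~\ref{l-block} shows that $u_i\cdots u_j$ is an $m$-block when $j$ is large.
Hence there is an idempotent $e_m\ne1$ with $(1-e_m)b^{-1}a\in p^m\Lambda$.
A limit point $e$ of the $e_m$ is an idempotent different from $1$, and $a\in be\Lambda$.

(b)${}\Rightarrow{}$(c) is clear, since the index is multiplicative.

Next we deduce the last assertion from (c).
Let $f$ be primitive, so that $\Lambda_f$ is local.
If $\Lambda_f$ is not a domain, then $fAf$ contains an idempotent $\eta\neq0,f$.
Choose $s\in\bN$ with $p^s\eta\in\Lambda_f$, and put
\[
x_m=p^s\big(\eta+p^m(f-\eta)\big),\qquad x_m'=p^s\big(p^m\eta+(f-\eta)\big).
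\]
These elements of $\Lambda_f^\bullet$ have nonzero limits, so they lie outside a fixed power of the radical.
As $\Lambda_f$ is local, their lengths are bounded.
By Lemma~\ref{l-corner}, so are those of $1-f+x_m$ and $1-f+x_m'$.
But the product of these two elements is $(1-f+pf)^{m+2s}$, contradicting (c).
Thus $fAf$ is a division ring, and $f$ lies in a single simple factor of $A$.
Writing $1$ as a sum of orthogonal primitive idempotents, we see that $\Lambda$ contains the central idempotents of $A$.

(c)${}\Rightarrow{}$(b):
By what we have just shown, we may assume $A=M_n(D)$.
Let $\Gamma\supset\Lambda\supset p^s\Gamma$ with $\Gamma$ maximal.
If (b) fails, then for every $m$ there is an atom $u$ such that some entry of $\lambda(u)$ is at least $m$.
The product of the $n$ cyclic permutations of a diagonal form of $u$ lies in $p^m\Gamma$.
So there are $\gamma_i\in\Gamma^\times$ with $u\gamma_1\cdots u\gamma_n\in p^m\Gamma$.
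Then $u(p^s\gamma_1)\cdots u(p^s\gamma_n)$ lies in $p^m\Lambda^\bullet$ and has a factorization of bounded length, contradicting (c).
\end{proof}

\begin{thm}\label{t-elasticity}
A Hermite order $R$ has finite elasticity if and only if, for every prime $p$, each zero-divisor of $R_p$ lies in $beR_p$ for some $b\in R_p^\bullet$ and some idempotent $e\ne1$ of $R_p$.
If $R^\bullet$ is transfer Krull, then these conditions hold.
\end{thm}

\begin{proof}
Suppose that all $R_p$ satisfy the condition, and let $H=H(\Lambda,\chi)$ be as in Proposition~\ref{p-reduce}.
By Proposition~\ref{p-local}, the ring $\Lambda$ is a product of orders in simple algebras, each satisfying (b) and hence (a).
To prove $\rho(H)<\infty$, it suffices to show that the atoms of $H$ have bounded index.

Otherwise there is a sequence of atoms, with index tending to infinity, whose components in one factor $\Lambda_1\subset A_1$ converge to a zero-divisor.
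Suppose that the limit lies in $be\Lambda_1$, and put $f=1-e\in\Lambda_1$.
As $A_1$ is simple, $A_1^\times$ is generated by elementary matrices and conjugates of elements $e+y$ with $y\in(fA_1f)^\times$.
So there is such a $y$ with $\chi(b(e+y))=0$.
Multiplying $y$ by a power of $q^{|C|}$, we may assume $y\in qf\Lambda_1f$.
Then $b(e+y)$, with components $1$ in the other factors, is a non-unit of $H$.
Since $b(e+y)\Lambda_1$ is open and contains $be\Lambda_1$, this non-unit is a left divisor of almost all atoms in the sequence.
This is a contradiction.

Conversely, suppose that $R_p$ violates the condition.
By Proposition~\ref{p-local} there is a non-unit $z\in R_p^\bullet$ such that each $z^m$ is a left divisor of a product $u_1\cdots u_k$ of boundedly many atoms of $R_p^\bullet$.
By weak approximation, there is a finite set $\Sigma\subset\widehat R\cap\bJ$ of ideles with $p$-component $1$ that represents all of $\Cl(R)$.
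Choose $s_i\in\Sigma$ with $u_is_i\in\widehat H$, and put $\alpha_m=(u_1s_1)\cdots(u_ks_k)$.

The lengths of $u_is_i$ are at most $1+\log_2|\widehat R/s_i\widehat R|$, so $\min\sL(\alpha_m)$ is bounded.
On the other hand, with $n=|\Cl(R)|$, the $\lfloor m/n\rfloor$-th power of the non-unit $z^n\in\widehat H$ is a left divisor of $\alpha_m$.
Hence $\max\sL(\alpha_m)\to\infty$, and $\rho(R^\bullet)=\infty$.

Finally, let $a_m\in R^\bullet$ be associated to $\alpha_m$.
Only finitely many primes divide the numbers $|R/a_mR|$.
So all $a_m$ are left divisors of powers of a single positive integer $x$.
Suppose that a homomorphism $\theta\colon R^\bullet\to\cB(C_0)$ preserves sets of lengths.
Then all $\theta(a_m)$ lie in $\cB(C_1)$, where $C_1$ is the finite support of $\theta(x)$.
This is impossible, because $\cB(C_1)$ has finite elasticity.
So $R^\bullet$ is not transfer Krull.
\end{proof}

For commutative $R$, the condition says that every $R_p$ is a product of domains.
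This is the classical criterion for finite elasticity \cite[Section 3.7]{GHK06}.
It does not imply the transfer Krull property; for that question in the commutative case see \cite{Rag24}.
In matrix algebras over the ring of integers the situation is simpler.

\begin{cor}\label{c-hereditary}
\begin{enumerate}
\item Let $K$ be a number field and $R$ an $\cO_K$-order in $M_n(K)$.
Then $R$ is hereditary if and only if $R^\bullet$ is transfer Krull, if and only if $\rho(R^\bullet)<\infty$.
\item Let $G\ne1$ be a finite group such that $\bZ[G]$ is Hermite.
Then $\bZ[G]^\bullet$ has infinite elasticity and is not transfer Krull.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The order $R$ is Hermite.
If it is hereditary, then $R^\bullet$ is transfer Krull by \cite[Theorem 4.4]{Sme19}, and this implies finite elasticity by Theorem~\ref{t-elasticity}.

Suppose that $\rho(R^\bullet)<\infty$, and let $\Lambda$ be the completion of $R$ at a prime $\fp$ of $K$.
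By Theorem~\ref{t-elasticity} and Proposition~\ref{p-local}, the atoms of $\Lambda^\bullet$ have bounded index, and the primitive idempotents of $\Lambda$ have rank one.
After conjugation, therefore, $\Lambda=(\fp^{m_{ij}})$ with $m_{ii}=0$.
By Lemma~\ref{l-corner}, the atoms of each $2\times2$ corner have bounded index as well.
A non-hereditary order in $M_2(K_\fp)$ has infinite elasticity \cite[Theorem 1.1]{BS18}.
Hence $m_{ij}+m_{ji}\le1$ for all $i$ and $j$.

Let $P_i\subset K_\fp^n$ be the $i$-th row of $\Lambda$.
For $s\in\bZ$, either $s\ge m_{ij}$ and $\fp^sP_j\subset P_i$, or $-s\ge m_{ji}$ and $P_i\subset\fp^sP_j$.
So the projective lattices $\fp^sP_j$ form a chain.
Every nonzero $\Lambda$-lattice in $K_\fp^n$ is a finite sum of such lattices, and thus is one of them.
In particular, the radical of $\Lambda$ is projective, and $\Lambda$ is hereditary \cite[\S39]{Rei75}.

(2) Let $p$ divide $|G|$, and let $f\in\bZ_p[G]$ be a primitive idempotent of augmentation $1$.
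The module $f\bQ_p[G]$ maps onto the trivial module.
Its dimension is divisible by $p$, because $f\bZ_p[G]$ is projective.
So it is not simple, and $f\bZ_p[G]f$ is not a domain.
Now apply Proposition~\ref{p-local} and Theorem~\ref{t-elasticity}.
\end{proof}

\section{Realization and examples}\label{s-examples}

We conclude by showing that Theorem~\ref{t-main} is optimal.
In a commutative monoid, two independent parts of an element can be factored at the same time, which leads to sums of sets of lengths.
We construct elements with several parts of which only one can be broken up in any given factorization.
This leads to unions.

The building block is an order over $\bZ_2$.
Let $\pi=\sqrt2$ and $\cO=\bZ_2[\pi]$, with the valuation now normalized by $\val(\pi)=1$.
The subring $\cO'=\bZ_2+\pi^2\cO$ is local with maximal ideal $\pi^2\cO$, so it contains no element of valuation $1$.
Put
\[
\Lambda=\left\{\,(x,y)\in\cO\times\begin{bmatrix}\cO&\cO\\ \pi^2\cO&\cO'\end{bmatrix}\;\middle|\; x\equiv y_{11}\pmod\pi\,\right\}.
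\]
Fix an integer $h\ge4$.
Let $H$ consist of all $(x,y)\in\Lambda^\bullet$ for which $\val(x)$ and $\val(\det y)$ are divisible by $h$.
The \emph{level} of $(x,y)\in H$ is $\val(x)/h$, and its \emph{position} is $(\val(\det y)-\val(x))/h$.
Both are additive, and depend only on the principal right ideal.
For $s\in\bN_0$, the element
\[
a_s=\left(\pi^{2h},\begin{bmatrix}\pi^2&\pi\\ \pi^3&\pi^2+\pi^{h(s+2)-2}\end{bmatrix}\right)\in H
\]
has level $2$ and position $s$.

\begin{lemma}\label{l-gadget}
Let $P_s$ be the poset obtained from $[a_sH,H]$ by removing $a_sH$ and $H$.
All elements of $P_s$ have level $1$.
Every maximal chain of $P_s$ has $s+1$ elements, whose positions, from top to bottom, are $0,1,\dots,s$.
\end{lemma}

\begin{proof}
If $(x,y)\in H$ is a non-unit of level $0$, then $y_{11}$ is a unit and
\begin{equation}\label{e-gauss}
y=\begin{bmatrix}1&0\\ y_{21}/y_{11}&1\end{bmatrix}\begin{bmatrix}1&0\\0&z\end{bmatrix}\begin{bmatrix}y_{11}&y_{12}\\0&1\end{bmatrix}
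\qquad\text{with $z\in\pi^2\cO$.}
\end{equation}
So $(x,y)$ is associated to $(1,\diag(1,z))$.
Its position is positive, and if the position is at least $2$, then $(x,y)$ is not an atom of $H$.

From now on, let $y$ denote the matrix in $a_s$.
Let $a_s=b'b''$ with non-units $b'=(x',y')$ and $b''=(x'',y'')$ of $H$.
If $b'$ has level $0$, then \eqref{e-gauss} gives $r\in\pi^2\cO$ such that the first entry of the row $(r,1)y$ lies in $\pi^4\cO$.
But this entry is $r\pi^2+\pi^3$.
If $b''$ has level $0$, then \eqref{e-gauss} gives $r\in\cO$ such that the first entry of the column $y(r,1)^{\mathsf T}$ lies in $\pi^2\cO$.
But this entry is $r\pi^2+\pi$.
Hence both factors have level $1$.

It follows that $y'_{11}$ and $y''_{11}$ are non-units, and hence so are $\det y'$ and $\det y''$.
Their valuations $j'$ and $j''$ are thus at least $h\ge4$.
In particular, the position of $b'$ lies in $[0,s]$.

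The second column of $y$ is an $\cO$-linear combination of the columns of $y'$.
Its determinant with any column $(\xi,\eta)^{\mathsf T}$ of $y'$ therefore lies in $\pi^4\cO$, which means $\eta\equiv\pi\xi\pmod{\pi^3}$.
As $\eta\in\cO'$, we get $\xi\in\pi\cO$.
In the same way, the first row of $y$ shows that each row $(\xi,\eta)$ of $y''$ satisfies $\xi\equiv\pi\eta\pmod{\pi^3}$.
For the second row this gives $y''_{22}\in\pi\cO\cap\cO'=\pi^2\cO$, and then $y''_{21}\in\pi^3\cO$.
Now $\pi=y'_{11}y''_{12}+y'_{12}y''_{22}$ shows that $\val(y'_{11})=1$ and $\val(y''_{12})=0$.
Thus also $\val(y''_{11})=1$.

We conclude that $y'_{12}/y'_{11}\in\cO$ and $y''_{21}/y''_{11}\in\pi^2\cO$.
So there are units $\varepsilon',\varepsilon''\in\Lambda^\times$ such that the matrix of $b'\varepsilon'$ is lower triangular and that of $\varepsilon''b''$ is upper triangular.
Their lower right entries have valuations $j'-1$ and $j''-1$.
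Let $u=(1,\diag(1,\pi^h))$.
If the position of $b'$ is positive, then $j'\ge2h$, and $b'\varepsilon'u^{-1}\in H$.
If it is less than $s$, then $j''\ge2h$, and $u^{-1}\varepsilon''b''\in H$.
Hence maximal elements of $P_s$ have position $0$, and minimal ones have position $s$.

By the first paragraph of the proof, the positions of consecutive elements in a maximal chain increase by exactly $1$.
Finally, $P_s\ne\emptyset$, since we can take $x'=x''=\pi^h$ and
\[
y'=\begin{bmatrix}\pi&0\\ \pi^2&\pi^{h-1}\end{bmatrix},\qquad y''=\begin{bmatrix}\pi&1\\0&\pi^{h(s+1)-1}\end{bmatrix}.\qedhere
\]
\end{proof}

Several copies of this building block will be coupled through the class group.
The next lemma allows us to prescribe the coupling.

\begin{lemma}\label{l-kummer}
Let $K$ be a number field with $r$ primes above $2$.
Let $E=\cO_K[1/2]^\times$, and let $\val\colon E\to\bZ^r$ be given by the valuations at these primes.
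Let $h\in\bN$ be a multiple of the class number of $K$, and let $X\subset h\bZ^r$ be a subgroup of finite index.
Then there are $n\ge2$ and a finite set $Q$ of odd primes of $K$ such that
\[
X=\{\,\val(\eta)\mid\eta\in E\text{ is an $n$-th power modulo every }\fq\in Q\,\}.
\]
\end{lemma}

\begin{proof}
We have $X\subset h\bZ^r\subset\val(E)$.
Let $m$ be the exponent of $\val(E)/X$, let $w$ be the number of roots of unity in $K$, and put $n=wm$.
Let $\boldsymbol\mu_n$ be the group of $n$-th roots of unity, and let $L=K(\boldsymbol\mu_n)$.
The subgroup $X$ is the intersection of the kernels of finitely many characters of $\val(E)$ of order dividing $m$.
Let $\psi\colon E\to\boldsymbol\mu_n$ be induced by one of them.
It suffices to find an odd prime $\fq$ such that $\ker\psi$ consists of the elements of $E$ that are $n$-th powers modulo $\fq$.

Since $\val(E)$ is free, $\psi=\psi_1^w$ for some homomorphism $\psi_1\colon E\to\boldsymbol\mu_n$.
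By a theorem of Schinzel \cite[Theorem 2]{Sch77}, if $T^n-\eta\in K[T]$ has abelian Galois group, then $\eta^w$ is an $n$-th power in $K$.
So if $\eta\in E$ is an $n$-th power in $L$, then $\eta^w=\xi^n$ with $\xi\in K$.
Necessarily $\xi\in E$, and $\psi(\eta)=\psi_1(\xi)^n=1$.

By Kummer theory, there is thus an automorphism $\sigma$ of $L(E^{1/n})/L$ with $\sigma(\eta^{1/n})=\psi(\eta)\eta^{1/n}$ for all $\eta\in E$.
By Chebotarev's theorem, $\sigma$ is a Frobenius element in $L(E^{1/n})/K$ for some unramified prime $\fq\nmid2n$ of $K$.
This prime splits in $L$.
So $\eta\in E$ is an $n$-th power modulo $\fq$ exactly when $\sigma$ fixes $\eta^{1/n}$, that is, when $\psi(\eta)=1$.
\end{proof}

\begin{thm}\label{t-real}
Let $C$ be a finite abelian group and let $N\ge2$.
There is an order $R$ in a matrix algebra over a number field such that
\[
2+(L_1\cup\dots\cup L_N)\in\cL(R^\bullet)\qquad\text{for all }L_1,\dots,L_N\in\cL(\cB(C)).
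\]
\end{thm}

\begin{proof}
\emph{Step 1: The order.}
Let $K_0$ be a number field of degree $r>2N|C|$ in which $2$ splits completely.
One can take a compositum of fields $\bQ(\sqrt l)$ with primes $l\equiv1\pmod8$.
Then $K=K_0(\sqrt2)$ has $r$ primes above $2$, each with completed valuation ring $\cO$.
Let $h\ge4$ be a multiple of the class number of $K$.

Assign disjoint ordered pairs of these primes to the indices $(\nu,g)\in[1,N]\times C$, and single out one further prime $\fp_*$ above $2$.
For a vector in $h\bZ^r$, write its two coordinates at $(\nu,g)$ as $h\sigma_{\nu,g}$ and $h(\sigma_{\nu,g}+\iota_{\nu,g})$, and its coordinate at $\fp_*$ as $h\sigma_*$.
Let $X\subset h\bZ^r$ be the subgroup of finite index defined by
\begin{equation}\label{e-X}
\begin{gathered}
\sigma_{\nu,g}\equiv\sigma_{\nu,0}\pmod3\quad\text{for all $\nu$ and $g$},\\
\sum_\nu\sigma_{\nu,0}\equiv\sigma_*\pmod{2N-1},\qquad\qquad \sum_{\nu,g}\iota_{\nu,g}\,g=0.
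\end{gathered}
\end{equation}
Choose $n$ and $Q$ as in Lemma~\ref{l-kummer}.

Let $T\subset M_n(\cO)$ be the ring of matrices $y$ with $y_{i1}\in\pi^2\cO$ and $y_{ij}\in\cO'$ for all $i,j\ge2$, and put
\[
\Lambda'=\{\,(x,y)\in T\times T\mid x_{11}\equiv y_{11}\pmod\pi\,\}.
\]
The corner of $\Lambda'$ at the idempotent $(E_{11},E_{11}+E_{22})$ is $\Lambda$.
We define $R\subset M_n(\cO_K)$ by its completions.
The ring $R_2$ is the product of one copy of $\Lambda'$ for each pair of primes and one copy of $M_n(\cO)$ for each remaining prime above $2$.
At $\fq\in Q$ we take the matrices that are scalar modulo $\fq$, and at all other odd primes of $K$ we take all integral matrices.

By strong approximation for $\mathrm{SL}_n$, a lattice $\beta R$ with $\beta\in\bJ$ is principal if and only if $\det\beta\in K^\times\det(\widehat R^\times)$.
The group $\det(\widehat R^\times)$ consists of the unit ideles of $K$ that are $n$-th powers modulo every $\fq\in Q$.
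(There is no condition above $2$, because all units of $\cO$ are congruent modulo $\pi$.)
So for $\beta\in R_2^\bullet$, regarded as an idele, $\beta R$ is principal if and only if the vector of valuations of $\det\beta$ lies in $X$.

\emph{Step 2: The element.}
Let $L_\nu=\sL(S_\nu)$ with zero-sum sequences $S_\nu=\prod_gg^{s_{\nu,g}}$.
Define $\alpha\in R_2^\bullet$ as follows.
Its component at $(\nu,g)$ is $a_{s_{\nu,g}}\in\Lambda$ plus the complementary idempotent.
Its component at $\fp_*$ is $\diag(\pi^h,1,\dots,1)$, and its other components are $1$.
Then $\sigma_{\nu,g}=2$, $\iota_{\nu,g}=s_{\nu,g}$, and $\sigma_*=1$.
So \eqref{e-X} holds, and $\alpha R=aR$ for some $a\in R^\bullet$.

By Step 1 and Lemma~\ref{l-corner}, an element of $[aR^\bullet,R^\bullet]$ amounts to a choice of $\sigma_*\in\{0,1\}$ and of one element in each poset $[a_{s_{\nu,g}}H,H]$, such that the levels $\sigma_{\nu,g}$ and positions $\iota_{\nu,g}$ satisfy \eqref{e-X}.
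The order is componentwise.

\emph{Step 3: The maximal chains.}
Levels lie in $\{0,1,2\}$, so the first condition in \eqref{e-X} says that $\sigma_{\nu,g}=\sigma_\nu$ is independent of $g$.
By the second one, the pair $(\sum_\nu\sigma_\nu,\sigma_*)$ is one of
\[
(0,0),\qquad(2N,1),\qquad(1,1),\qquad(2N-1,0).
\]
The first two possibilities give $R^\bullet$ and $aR^\bullet$.
In each of the last two, exactly one index $\nu$ has $\sigma_\nu=1$, and the components at all other indices are determined.
Thus the elements strictly between $aR^\bullet$ and $R^\bullet$ fall into $2N$ families.
The corresponding vectors $(\sigma_1,\dots,\sigma_N,\sigma_*)$ are pairwise incomparable, so members of different families are incomparable.

Consider a family with $\sigma_\nu=1$.
Its members are those tuples in $\prod_gP_{s_{\nu,g}}$ for which $\prod_gg^{\iota_{\nu,g}}$ is a zero-sum sequence; the other indices contribute zero to the last condition in \eqref{e-X}.
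By Lemma~\ref{l-gadget}, this subsequence of $S_\nu$ is a strictly monotone function of the tuple.
Moreover, each chain in the family lies in a product of maximal chains of the posets $P_{s_{\nu,g}}$, and the positions identify such a product with the poset of all subsequences of $S_\nu$.

So the maximal chains of the family have the same cardinalities as the maximal chains of zero-sum subsequences of $S_\nu$.
These cardinalities are the numbers $k+1$ with $k\in L_\nu$.
Adding $aR^\bullet$ and $R^\bullet$ gives a chain of length $k+2$.
Therefore $\sL(a)=2+(L_1\cup\dots\cup L_N)$.
\end{proof}

\begin{cor}\label{c-char}
For a family $\cL$ of finite nonempty subsets of $\bZ$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a Hermite order $R$ such that every $L\in\cL$ has a translate in $\cL(R^\bullet)$.
\item[(b)] There is such an order in a matrix algebra over a number field.
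\item[(c)] There are $d,N\in\bN$ such that every $L\in\cL$ is a union of at most $N$ arithmetical progressions with difference $d$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{t-main}.
Assume (c), without restriction with $N\ge2$.
Let $g$ generate a cyclic group $C$ of order $d+2$.
The atoms of $\cB(\{0,g,-g\})$ are $0$, $g(-g)$, $g^{d+2}$, and $(-g)^{d+2}$.
Hence, for $y,l\in\bN_0$,
\[
\sL\big(0^y\,g^{(d+2)l}(-g)^{(d+2)l}\big)=y+2l+\{0,d,\dots,ld\}.
\]
So every sufficiently large translate of a set $L\in\cL$ is a union of $N$ sets from $\cL(\cB(C))$.
Now apply Theorem~\ref{t-real}.
The resulting order is Hermite, since matrix algebras over number fields satisfy the Eichler condition.
\end{proof}

\begin{exm}
For $C=0$ and $N=2$, Theorem~\ref{t-real} gives a prime Hermite order $R$ with $\{2,m\}\in\cL(R^\bullet)$ for every $m\ge2$.
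Thus $\Delta(R^\bullet)=\bN$, and the sets of lengths of $R$ are not almost arithmetical multiprogressions with bounded parameters.
Like all orders constructed in this section, $R$ has a center that is not maximal.
\end{exm}

\end{document}
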